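\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sp}{\mathcal S_0^+}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Optimal Computation and Dimension-Free Estimation of\\ Transformed Fr\'echet Means in Hadamard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

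\begin{document}
\maketitle

\begin{abstract}
We determine the cost of computing Fr\'echet means, Fr\'echet medians, Huber means, and the other transformed Fr\'echet means in a Hadamard space that is accessed through distances and geodesics. A $(1+\eps)$-approximation can be found with $O(1/\eps)$ geodesic queries. The constant does not depend on the space, the number of points, or the transformation. For the median, the previous bound was $O(1/\eps^2)$. Conversely, order $1/\eps$ is necessary for every transformation, already for three points in a three-dimensional polyhedral space. The same example shows that Sturm's inductive mean is optimal and that no method of this kind converges linearly.

The algorithm rests on a new variance inequality that needs no nondegeneracy assumption. It says that the variance functional can be nearly flat only along geodesics that point to the data. The inequality also has a statistical consequence: in every separable Hadamard space, growth of the variance functional of order $\beta\geq2$ implies that the empirical minimizer converges at the rate $n^{-1/(2\beta-2)}$, without any condition on entropy or dimension.
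\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Transformed Fr\'echet Means}
Let $Y$ be a random variable with values in a Hadamard space $(\Q,d)$, that is, a complete $\mathrm{CAT}(0)$ space. We abbreviate $\ol qp:=d(q,p)$. Given a transformation $\tau\colon[0,\infty)\to[0,\infty)$, a \emph{$\tau$-Fr\'echet mean} $m$ of $Y$ is a minimizer of the \emph{variance functional}
\begin{equation}
F(q):=\E[\tau(\ol Yq)].
\end{equation}
We work with the class $\Sp$ of Sch\"otz \cite{Sch23}: $\tau$ is strictly increasing and convex, has a concave derivative, and satisfies $\tau(0)=0$. The choices $\tau(x)=x^2$ and $\tau(x)=x$ give the Fr\'echet mean and the Fr\'echet median. The powers in between and the Huber loss also belong to $\Sp$.

A \emph{variance inequality} bounds the excess $F(q)-F(m)$ from below. Such inequalities are proved for $\Sp$ in \cite{Sch23}, with two applications in view: numerical approximation of $m$ and estimation of $m$ from a sample. For the mean, the excess is at least $\ol qm^2$. For the median and the Huber loss, the excess can be arbitrarily small, or zero, far away from $m$. The known fast rates therefore need assumptions on the distribution. We treat both applications without these assumptions.

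\subsection{Computation and Estimation}
\subsubsection{Geodesic Queries}
Suppose that $Y$ takes the values $y_1,\dots,y_n$ with given probabilities. A general Hadamard space has no coordinates and no exponential map. What one can do is measure the distance between two known points, and construct a point on the geodesic between them. We call these operations \emph{distance queries} and \emph{geodesic queries}. The standard algorithms for means and medians are built from them \cite{Stu03,Bac14,LP14,GLLN24}. In the space of phylogenetic trees, for example, both are provided by \cite{OP11}.

Let $\mathsf N_\tau(\eps)$ be the least number of geodesic queries with which a randomized algorithm can find $\hat m$ such that
\begin{equation}\label{eq:goal}
\E[F(\hat m)]\leq(1+\eps)F(m)
\end{equation}
for all Hadamard spaces and all finitely supported $Y$. Our main result is that, with an absolute constant $C$,
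\begin{equation}\label{eq:main}
\frac1{288\,\eps}\leq\mathsf N_\tau(\eps)\leq\frac C\eps
\qquad\text{for all }\tau\in\Sp\text{ and }0<\eps<\frac1{288},
\end{equation}
see Theorems \ref{thm:upper} and \ref{thm:lower}. Thus the median needs the same order of geodesic queries as the mean, and three points need the same order as arbitrarily many.

\subsubsection{A Variance Inequality along Segments}
The upper bound comes from replacing the distance between $m$ and $q$ by the distance between $m$ and the random geodesic segment $[q,Y]$. For the median, the result reads as follows. If $\P(\ol Ym>L)\leq\frac18$, then every $q\in\Q$ satisfies
\begin{equation}\label{eq:intromedian}
\P\Big(d(m,[q,Y])^2\leq16L\,\big(F(q)-F(m)\big)\Big)\geq\frac14 .
\end{equation}
A nearly optimal point $q$ may be far from $m$. But then the geodesic from $q$ to a random data point has a good chance of passing close to $m$. So the missing strong convexity can be made up for by a search in one real parameter.

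\subsubsection{From Variance Inequalities to Rates}
Let $m_n$ be an empirical $\tau$-Fr\'echet mean of $n$ independent copies of $Y$. On the real line, growth of the variance functional is enough to obtain a rate of convergence. In an infinite-dimensional space, the empirical functional could a priori be flat in directions in which $F$ grows. Applied to the empirical distribution, \eqref{eq:intromedian} leaves only the directions of the observations to be checked. For $\beta\geq2$ and $\E[\tau'(\ol Ym)^2]<\infty$ we obtain (Theorem \ref{thm:estimation})
\begin{equation}\label{eq:introrate}
F(q)-F(m)\geq c\,\ol qm^{\,\beta}\ \text{ near }m
\qquad\Longrightarrow\qquad
\ol{m_n}m=O_\P\big(n^{-\frac1{2\beta-2}}\big).
\end{equation}

\subsection{Related Work}
\subsubsection{Algorithms}
The inductive mean of Sturm has mean squared error at most $\E[\ol Ym^2]/(k+1)$ after $k$ geodesic queries \cite[Theorem 4.7]{Stu03}. A deterministic version is due to Lim and P\'alfia \cite{LP14}. Ba\v c\'ak \cite{Bac14} introduced proximal splitting methods for means and medians. Rates for such methods under strong convexity or growth conditions are given in \cite{OP15,PP26}. For the median without such conditions, the best bound we know is the $O(\eps^{-2})$ of Goodwin, Lewis, L\'opez-Acedo, and Nicolae \cite{GLLN24}. Our elementary step (Lemma \ref{lem:step}) is a subgradient step of the kind used there, and the averaging in Lemma \ref{lem:inner} follows \cite{LSB12}. Goodwin and Lewis \cite{GL26} study enclosing balls with the same two kinds of queries.

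In Euclidean space, the geometric median can be computed in nearly linear time \cite{CLMPS16}. That algorithm uses the fact that the Hessian of a smoothed objective has at most one small eigenvalue, and it searches along the corresponding eigenvector. We owe to it the idea of isolating one bad direction. Its linear algebra is not available in our setting.

\subsubsection{Lower Bounds and Iterated Convex Hulls}
Lower bounds for geodesically convex optimization, such as \cite{HM21,CB23,Cri26}, hide an unknown objective from a first-order oracle. In our problem the objective is known, and we are not aware of an earlier lower bound of order $1/\eps$. We bound the speed at which iterated geodesics can approach $m$. The process of adding geodesics to a finite set need not terminate \cite{LMO20}, and the closed convex hull of three points need not even be compact \cite{Goo26,Lyt26}. Positive results of Carath\'eodory type for barycenters are given in \cite{BBS26}. The mechanism of our example is the familiar slow zigzag of alternating projections between nearly parallel sets.

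\subsubsection{Rates of Convergence}
General theorems that turn a variance inequality into a rate assume entropy bounds \cite{Sch19,ALP20}. Dimension-free rates for $\tau\in\Sp$ are proved in \cite{Sch25}. For the median, they require that $Y$ is not concentrated on a so-called bow tie, and the rates faster than $n^{-1/2}$ require finite dimension. Many of the bounds in \cite{Sch25} hold in expectation, whereas ours hold in probability. Lemma \ref{lem:ball} is an online-to-batch argument in the style of \cite{Zin03,CCG04}.

\subsection{Contribution}
\begin{enumerate}[label=(\Roman*)]
\item Theorem \ref{thm:segment} is a variance inequality that holds for every $\tau\in\Sp$ and every distribution with a finite variance functional. It stays informative when the minimizer is not unique. It is a quantitative companion to the fact that the medians form a geodesic segment \cite[Theorem 6.6]{Sch23}.
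\item Theorem \ref{thm:upper} achieves \eqref{eq:goal} with $O(1/\eps)$ geodesic queries and $O(1/\eps+n\log^2(2/\eps))$ distance queries.
\item Theorem \ref{thm:lower} gives the matching lower bound. It allows unlimited distance queries and unlimited parallelism. Versions of it allow exact means of small batches and extension of geodesics.
\item Theorem \ref{thm:estimation} proves \eqref{eq:introrate}, and Corollary \ref{cor:fast} removes the dimension assumption from the fast rates in \cite{Sch25}.
\end{enumerate}

\subsection{Outline}
Section \ref{sec:prelim} fixes the setting, and section \ref{sec:segment} proves the variance inequality. Sections \ref{sec:upper} and \ref{sec:lower} contain the two halves of \eqref{eq:main}. Section \ref{sec:estimation} treats estimation. The standard facts we use are listed in appendix \ref{sec:ref}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic Setup}
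From now on, $(\Q,d)$ is a Hadamard space, $\tau\in\Sp$, and $Y$ is a $\Q$-valued random variable with $\E[\tau'(\ol Yo)]<\infty$ for some $o\in\Q$. Then $F(q)-F(p):=\E[\tau(\ol Yq)-\tau(\ol Yp)]$ is finite even if $F$ is not, and minimizers are understood in this sense. We fix a $\tau$-Fr\'echet mean $m$ (Lemma \ref{lem:refmean}).

\begin{notation}
The geodesic segment from $q$ to $p$ is $[q,p]$. For $t\in[0,1]$, its point at distance $t\,\ol qp$ from $q$ is $[q,p]_t$. The closed ball with center $z$ and radius $r$ is $\mathrm B(z,r)$. The nearest point projection onto a closed convex set $B$ is $\Pi_B$.
\end{notation}
The $\mathrm{CAT}(0)$ inequality states that, for all $q,p,u\in\Q$ and $t\in[0,1]$,
\begin{equation}\label{eq:cat}
d([q,p]_t,u)^2\leq(1-t)\,\ol qu^2+t\,\ol pu^2-t(1-t)\,\ol qp^2 .
\end{equation}

\subsection{The Transformations}
As usual, $\tau'(0)$ is the right derivative at $0$. By \cite[Lemmas 2.4, B.4, B.6]{Sch23}, $\tau'$ is subadditive, $x\mapsto\tau'(x)/x$ is nonincreasing, and for $x\geq y\geq0$,
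\begin{equation}\label{eq:tau}
\tfrac12x\tau'(x)\leq\tau(x)\leq x\tau'(x),
\qquad
\tau(x)-\tau(y)\leq(x-y)\,\tau'\Big(\frac{x+y}2\Big).
\end{equation}
The monotonicity of $\tau'(x)/x$ means that $s\mapsto\tau(\sqrt s)$ is concave. Together with $(x+y)^2\leq2x^2+2y^2$, this gives
\begin{equation}\label{eq:doubling}
\tau(x+y)\leq2\tau(x)+2\tau(y).
\end{equation}
If $\tau'(1)=1$, then $\tau'(x)\leq\max(1,x)$, and \eqref{eq:tau} yields
\begin{equation}\label{eq:selfbound}
\tfrac12\leq\tau(1)\leq1,\qquad\tau'(x)^2\leq1+2\tau(x).
\end{equation}

\subsection{A Subgradient Step}
For $\eta>0$, let $T_\eta(x,y)$ be the point of $[x,y]$ at distance $\min(\ol xy,\eta\tau'(\ol xy))$ from $x$.

\begin{lemma}\label{lem:step}
For all $x,y,u\in\Q$,
\[
d(T_\eta(x,y),u)^2\leq\ol xu^2-2\eta\big(\tau(\ol yx)-\tau(\ol yu)\big)+\eta^2\tau'(\ol yx)^2 .
\]
\end{lemma}
\begin{proof}
Set $r:=\ol yx$, $s:=\ol yu$, and $h:=\eta\tau'(r)$. By convexity, $\eta(\tau(r)-\tau(s))\leq h(r-s)$. So it suffices to bound the left-hand side by $\ol xu^2-2h(r-s)+h^2$. Note that $\ol xu^2\geq(r-s)^2$. If $h<r$, then \eqref{eq:cat} gives the bound
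\[
\ol xu^2-\frac hr\big(\ol xu^2+r^2-s^2\big)+h^2\leq\ol xu^2-2h(r-s)+h^2 .
\]
If $h\geq r$, the left-hand side is $s^2\leq(s+h-r)^2\leq\ol xu^2-2h(r-s)+h^2$.
\end{proof}

\section{A Variance Inequality along Segments}\label{sec:segment}
In this section, $p\neq q$ are two points such that \emph{$p$ minimizes $F$ on $[p,q]$}. The main example is $p=m$. The weaker assumption is needed in section \ref{sec:estimation}.

\begin{notation}
Set $\Delta:=F(q)-F(p)$, $D:=\ol qp$, $\rho:=\ol Yp$, and $r:=\ol Yq$. Define $c\in[-1,1]$ by
\[
r^2=\rho^2+D^2-2\rho Dc
\]
if $\rho>0$, and by $c:=-1$ if $\rho=0$. This is the cosine of the comparison angle at $p$. Finally, set $W:=(1-c)\,\tau'(\rho)$.
\end{notation}

\begin{lemma}\label{lem:first}
We have $\E[c\,\tau'(\rho)]\leq0$. Consequently,
\begin{equation}\label{eq:bregman}
\Delta\geq\E\big[\tau(r)-\tau(\rho)+Dc\,\tau'(\rho)\big].
\end{equation}
\end{lemma}
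\begin{proof}
For $s\in(0,D]$, \eqref{eq:cat} gives $d(Y,[p,q]_{s/D})^2\leq\rho^2-2\rho cs+s^2$. Since $p$ is a minimizer on the segment,
\[
0\leq\E\left[\frac{\tau\big(\sqrt{\rho^2-2\rho cs+s^2}\big)-\tau(\rho)}s\right].
\]
The integrand is bounded in absolute value by $\tau'(\rho+D)$, which is integrable. As $s\searrow0$, it tends to $-c\,\tau'(\rho)$, also when $\rho=0$. Apply dominated convergence.
\end{proof}

\begin{theorem}\label{thm:segment}
We have $0\leq W\leq2\tau'(\ol Yp)$ and $\E[W]\geq\E[\tau'(\ol Yp)]$. With $0/0:=0$,
\begin{equation}\label{eq:segment}
F(q)-F(p)\geq\frac14\,\E\left[W\,\frac{d(p,[q,Y])^2}{\ol Yp}\right].
\end{equation}
\end{theorem}
\begin{proof}
The claims on $W$ follow from $|c|\leq1$ and Lemma \ref{lem:first}. We have
\[
r^2-(\rho-Dc)^2=D^2(1-c^2),
\]
so $r\geq|\rho-Dc|$. Moreover, $r+\rho-Dc\leq2(\rho+D)$. With the convexity of $\tau$, we obtain
\begin{equation}\label{eq:seg1}
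\tau(r)-\tau(\rho)+Dc\,\tau'(\rho)\geq\tau'(\rho)\,(r-\rho+Dc)\geq W\,\frac{D^2(1+c)}{2(\rho+D)} .
\end{equation}
On the other hand, apply \eqref{eq:cat} to the point $[q,Y]_t$ with $t=D/(\rho+D)$. This gives
\begin{equation}\label{eq:seg2}
d(p,[q,Y])^2\leq\frac{\rho D\big((\rho+D)^2-r^2\big)}{(\rho+D)^2}
=\frac{2\rho^2D^2(1+c)}{(\rho+D)^2}
\leq4\rho\,\frac{D^2(1+c)}{2(\rho+D)} .
\end{equation}
Combine \eqref{eq:bregman}, \eqref{eq:seg1}, and \eqref{eq:seg2}.
\end{proof}

Write $h:=d(p,[q,Y])$. For $L,a>0$, Theorem \ref{thm:segment} implies
\begin{equation}\label{eq:markov}
\E\big[W\,\ind\{\rho\leq L,\ h^2>aL\Delta\}\big]\leq\frac4a .
\end{equation}
For $\Delta>0$ this is Markov's inequality, and for $\Delta=0$ we have $Wh^2=0$ almost surely.

\begin{remark}[on Theorem \ref{thm:segment}]
For the median, $W\leq2$ and $\E[W]\geq1$. If $\P(\rho>L)\leq\frac18$, then \eqref{eq:markov} with $a=16$ gives $\E[W\ind\{h^2\leq16L\Delta\}]\geq\frac12$. This proves \eqref{eq:intromedian}.
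\end{remark}

For general $\tau$, the weight $W$ can be small on average. In that case the curvature of $\tau$ helps. We use the following integrated form of the bound in \cite[Theorem 5.4]{Sch23}.

\begin{lemma}\label{lem:curv}
We have
\[
\Delta\geq\E\left[\int_0^D\big(\tau'(\rho+s)-\tau'(\rho)\big)\,\mathrm ds\right].
\]
\end{lemma}
\begin{proof}
The function $\psi(x):=\tau\big(\sqrt{\rho^2+D^2-2\rho Dx}\big)+Dx\,\tau'(\rho)$ is concave on $[-1,1]$. By \eqref{eq:tau} and the monotonicity of $\tau'(x)/x$,
\[
\tau(\rho+D)-\tau(|\rho-D|)\leq2\min(\rho,D)\,\tau'(\max(\rho,D))\leq2D\tau'(\rho).
\]
This says $\psi(1)\geq\psi(-1)$. Hence $\psi(c)\geq\psi(-1)=\tau(\rho+D)-D\tau'(\rho)$. Insert this into \eqref{eq:bregman}.
\end{proof}

\begin{corollary}\label{cor:prob}
Assume $\tau'(1)=1$ and $\ol qp\leq2$. Let $\Sigma,L\geq1$ satisfy
\[
\E[\tau'(\ol Yp)^2]\leq\Sigma,\qquad\P(\ol Yp>L)\leq\frac1{256\,\Sigma}.
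\]
Then
\[
\P\big(d(p,[q,Y])^2\leq32L\Delta\big)\geq\frac1{64\,\Sigma}.
\]
\end{corollary}
\begin{proof}
First assume $\E[\tau'(\rho)]\leq\frac12$. For $s\in[0,2]$, concavity gives
\[
\tau'(\rho+s)-\tau'(\rho)\geq\frac s2\big(\tau'(\rho+2)-\tau'(\rho)\big)\geq\frac s2\big(1-\tau'(\rho)\big).
\]
So $\Delta\geq D^2/8$ by Lemma \ref{lem:curv}. As $h\leq D$, the event has probability one.

Now assume $\E[\tau'(\rho)]>\frac12$. Then $\E[W]>\frac12$ and $\E[W^2]\leq4\Sigma$. The Cauchy--Schwarz inequality gives $\E[W\ind\{\rho>L\}]\leq\frac18$. Using \eqref{eq:markov} with $a=32$ and the Cauchy--Schwarz inequality again, we obtain
\[
\frac14\leq\E\big[W\ind\{h^2\leq32L\Delta\}\big]\leq\sqrt{4\Sigma\,\P(h^2\leq32L\Delta)}.\qedhere
\]
\end{proof}

\section{An Optimal Algorithm}\label{sec:upper}
In this section, $Y$ takes the values $y_1,\dots,y_n$ with probabilities $w_1,\dots,w_n$.

\begin{definition}\label{def:model}
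A \emph{geodesic algorithm} is given $\tau$, the weights $w_i$, and labels for the points $y_i$. For two labeled points $q,p$, a \emph{distance query} returns $\ol qp$. For $t\in[0,1]$, a \emph{geodesic query} returns a label for $[q,p]_t$. Randomness and computations with real numbers are free. The output is a labeled point.
\end{definition}

One evaluation of $F$ takes $n$ distance queries. The step $T_\eta$ and the projection onto a ball each take one distance query and at most one geodesic query.

The algorithm works in rounds. A round draws a data point and searches the segment from the current point to that data point. It does not search for small values of $F$, which may increase sharply next to the minimizer. It searches for small values of a Moreau envelope of $F$. Evaluating the envelope is a strongly convex problem.

\subsection{Normalization}
In sections 4.1 to 4.3, we assume $\tau'(1)=1$ and fix a current point $z$ with $F(z)\leq\tau(1)$. Set
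\[
\Delta:=F(z)-F(m),\qquad B:=\mathrm B(z,2),\qquad\mu:=\frac1{32\cdot768}.
\]

\begin{lemma}\label{lem:norm}\mbox{ }
\begin{enumerate}
\item We have $m\in B$.
\item Every $x\in B$ satisfies $F(x)\leq F(z)+6$ and $\E[\tau'(\ol Yx)^2]\leq14$.
\item We have $\P\big(\mu\,d(m,[z,Y])^2\leq\Delta\big)\geq\frac1{192}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\in\{z,m\}$. Since $F(u)\leq\tau(1)$, Jensen's inequality gives $\E[\ol Yu]\leq1$, and \eqref{eq:selfbound} gives $\E[\tau'(\ol Yu)^2]\leq3$. The first bound implies $\ol zm\leq2$, which is (i).

For $x\in B$, concavity of $\tau'$ yields $F(x)-F(z)\leq2\,\E[\tau'(\ol Yz+2)]\leq2\tau'(3)\leq6$. Subadditivity yields $\tau'(\ol Yx)\leq\tau'(\ol Yz)+2$, and $(\sqrt3+2)^2\leq14$. This proves (ii).

Part (iii) is trivial for $z=m$. Otherwise it is Corollary \ref{cor:prob} with $p=m$, $q=z$, $\Sigma=3$, and $L=768$. The condition on $L$ holds by Markov's inequality.
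\end{proof}

\subsection{Evaluating the Envelope}
For $p,x\in B$, define
\[
G_p(x):=F(x)+\frac\mu2\,\ol xp^2,\qquad M(p):=\inf_{x\in B}G_p(x).
\]
The distance is jointly convex (Lemma \ref{lem:refgeo}). Hence $(x,p)\mapsto G_p(x)$ is jointly convex, and $M$ is convex on $B$. Clearly $M\leq F$.

\begin{definition}
For $p\in B$ and $k\geq1$, the procedure $\mathsf{Prox}(p,k)$ starts from $a_0=\bar x_0=p$. For $j=1,\dots,k$, it sets $\beta_j:=2/(j+1)$, draws a fresh copy $Y_j$ of $Y$, and computes
\[
x_j:=[a_{j-1},p]_{\beta_j},\qquad
a_j:=\Pi_B\big(T_{\beta_j/\mu}(x_j,Y_j)\big),\qquad
\bar x_j:=[\bar x_{j-1},x_j]_{\beta_j}.
\]
It returns $\bar x_k\in B$.
\end{definition}

\begin{lemma}\label{lem:inner}
$\mathsf{Prox}(p,k)$ uses at most $6k$ queries, and
\[
\E[G_p(\bar x_k)]\leq M(p)+\frac{28}{\mu k}.
\]
\end{lemma}
\begin{proof}
The count is immediate. Fix $u\in B$. By \eqref{eq:cat} and $\ol{x_j}p=(1-\beta_j)\,\ol{a_{j-1}}p$,
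\[
\ol{x_j}u^2\leq(1-\beta_j)\,\ol{a_{j-1}}u^2-\beta_j\big(\ol{x_j}p^2-\ol up^2\big).
\]
The projection does not increase the distance to $u$, and $Y_j$ is independent of $x_j$. So, by Lemmas \ref{lem:step} and \ref{lem:norm} (ii), the numbers $b_j:=\E[\ol{a_j}u^2]$ satisfy
\[
b_j\leq(1-\beta_j)\,b_{j-1}-\frac{2\beta_j}\mu\,\E[G_p(x_j)-G_p(u)]+\frac{14\beta_j^2}{\mu^2}.
\]
Multiply by $j(j+1)$ and sum over $j$. As $j(j+1)(1-\beta_j)=(j-1)j$, the terms with $b_j$ telescope, and
\[
\sum_{j=1}^kj\,\E[G_p(x_j)-G_p(u)]\leq\frac{14k}\mu .
\]
Convexity and induction give $G_p(\bar x_k)\leq\frac2{k(k+1)}\sum_{j=1}^kj\,G_p(x_j)$. Take the infimum over $u$.
\end{proof}

\subsection{Searching a Segment}
A bisection at full accuracy would lose a logarithmic factor. We avoid this by raising the accuracy geometrically during the search.

\begin{definition}
Let $\delta\in(0,1]$. Set $J:=\lceil\log_2(6/\delta)\rceil$ and
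\[
k_j:=\left\lceil\frac{112\,(j+1)^2}{\mu\,2^j\delta}\right\rceil .
\]
The procedure $\mathsf{Round}(z,\delta)$ has three steps.
\begin{enumerate}[label=\arabic*.]
\item Draw a fresh copy $Y_0$ of $Y$. Let $\gamma(s):=[z,\Pi_B(Y_0)]_s$ for $s\in[0,1]$, and set $t:=1$.
\item For $j=J-1,\dots,0$, compute $x:=\mathsf{Prox}(\gamma(t),k_j)$. If $G_{\gamma(t)}(x)>F(z)+2^j\delta$, replace $t$ by $t/2$.
\item Compute $x:=\mathsf{Prox}(\gamma(t/2),k_0)$. Return $z_+:=x$ if $F(x)<F(z)$, and $z_+:=z$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:round}
$\mathsf{Round}(z,\delta)$ uses $O(1/\delta)$ geodesic queries and $O(1/\delta+n\log(2/\delta))$ distance queries, with absolute constants. With $\kappa:=1/3072$,
\begin{equation}\label{eq:round}
\E[F(z_+)]-F(m)\leq(1-\kappa)\Delta+6\kappa\delta .
\end{equation}
\end{lemma}
\begin{proof}
We have $\sum_{j<J}k_j=O(1/\delta)$, and $F$ is evaluated at most $J+2$ times. This gives the counts.

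Condition on $Y_0$ and set $\phi(s):=M(\gamma(s))-F(z)$. This function is convex, $\phi(0)\leq0$, and $\phi(1)\leq6\leq2^J\delta$ by Lemma \ref{lem:norm} (ii).

\emph{The final $t$ is not too large.} We claim that $\phi(t)\leq2^j\delta$ after level $j$ of step 2. If $t$ is kept, this follows from $M(\gamma(t))\leq G_{\gamma(t)}(x)$. If $t$ is halved, then by convexity and induction,
\[
\phi(t/2)\leq\tfrac12\phi(0)+\tfrac12\phi(t)\leq2^j\delta .
\]
So the final $t$ always satisfies $\phi(t)\leq\delta$.

\emph{The final $t$ is not too small.} By Lemma \ref{lem:norm} (iii), with probability at least $1/192$,
\begin{equation}\label{eq:goodsegment}
\mu\,d(m,[z,Y_0])^2\leq\Delta .
\end{equation}
Assume this. The projection onto $[z,Y_0]$ is nonexpansive and fixes $z$. So it maps $m$ into $B$, to a point $\gamma(t_*)$. Testing the infimum in $M$ with $x=m$ gives
\[
\phi(t_*)\leq-\Delta+\frac\Delta2=-\frac\Delta2 .
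\]
In particular, $\phi\leq0$ on $[0,t_*]$. Call it an error if $t$ is halved at a time when $t\leq t_*$. An error at level $j$ requires that the nonnegative variable $G_{\gamma(t)}(x)-M(\gamma(t))$ exceeds $2^j\delta$. By Lemma \ref{lem:inner} and Markov's inequality, this has conditional probability at most $1/(4(j+1)^2)$. These bounds sum to less than $\frac12$. Hence the event $\mathcal E$ that \eqref{eq:goodsegment} holds and no error occurs has probability at least $1/384$. On $\mathcal E$, the final $t$ satisfies $t\geq t_*/2$.

\emph{Progress on $\mathcal E$.} If $t/2\leq t_*$, then $t/2\in[t_*/4,t_*]$, and convexity gives $\phi(t/2)\leq-\Delta/8$. Otherwise $t/2$ is a convex combination of $t_*$ and $t$ with weight at least $\frac12$ on $t_*$, and $\phi(t/2)\leq-\Delta/4+\delta/2$. In both cases,
\[
\phi(t/2)\leq-\frac\Delta8+\frac\delta2 .
\]
The event $\mathcal E$ is determined before step 3. For the point $x$ of step 3, Lemma \ref{lem:inner} and $F\leq G_{\gamma(t/2)}$ give
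\[
\E[F(x)-F(z)\mid\mathcal E]\leq-\frac\Delta8+\frac\delta2+\frac\delta4=-\frac{\Delta-6\delta}8 .
\]
Outside $\mathcal E$ we still have $F(z_+)\leq F(z)$. Thus $\E[F(z_+)]-F(z)\leq-\kappa(\Delta-6\delta)$ if $\Delta\geq6\delta$. If $\Delta<6\delta$, the same inequality is trivial. It is equivalent to \eqref{eq:round}.
\end{proof}

\subsection{The Upper Bound}
We now drop the normalization.

\begin{theorem}\label{thm:upper}
There are an absolute constant $C$ and a geodesic algorithm with the following property. Let $\Q$ be Hadamard, let $\tau\in\Sp$, let $Y$ take $n$ values, and let $\eps\in(0,1]$. Then the algorithm makes at most
\[
\frac C\eps\ \text{ geodesic queries}\qquad\text{and}\qquad C\Big(\frac1\eps+n\log^2\frac2\eps\Big)\ \text{ distance queries},
\]
and its output satisfies $\E[F(\hat m)]\leq(1+\eps)F(m)$.
\end{theorem}
\begin{proof}
Draw $z_0$ from the distribution of $Y$. The triangle inequality and \eqref{eq:doubling} give
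\begin{equation}\label{eq:init}
\E[F(z_0)]\leq4F(m).
\end{equation}
Compute $F(z_0)$. If it is zero, return $z_0$. Otherwise let $R:=\tau^{-1}(F(z_0))$. Replace $d$ by $d/R$ and $\tau$ by $x\mapsto\tau(Rx)/(R\tau'(R))$. This multiplies $F$ by a constant. Afterwards, $\tau'(1)=1$ and $F(z_0)=\tau(1)\in[\frac12,1]$.

Let $\alpha_s:=(1-\kappa/2)^s$, and let $S$ be the least integer with $\alpha_S\leq\eps/8$. Compute
\[
z_{s+1}:=\mathsf{Round}(z_s,\alpha_s/12)\qquad\text{for }s=0,\dots,S-1,
\]
and return $\hat m:=z_S$. The values $F(z_s)$ do not increase, so Lemma \ref{lem:round} applies in every round. We claim $\E[F(z_s)-F(m)\mid z_0]\leq\alpha_s$. This is true for $s=0$, and the induction step is
\[
(1-\kappa)\alpha_s+\frac\kappa2\,\alpha_s=\alpha_{s+1}.
\]
Therefore
\[
\E[F(\hat m)-F(m)\mid z_0]\leq\frac\eps4\,F(z_0).
\]
This inequality is unchanged when the scaling is undone. Taking expectations and using \eqref{eq:init} proves the error bound. The query counts follow from $\sum_{s<S}1/\alpha_s=O(1/\eps)$ and $S=O(\log(2/\eps))$.
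\end{proof}

\begin{remark}[on Theorem \ref{thm:upper}]\mbox{ }
\begin{enumerate}
\item The best of $\ell$ independent runs satisfies $F(\hat m)\leq(1+2\eps)F(m)$ with probability at least $1-2^{-\ell}$. Any variance inequality from \cite{Sch23} converts this into a bound on $\ol{\hat m}m$.
\item For the median, the term $n$ cannot be dropped when $n\leq\eps^{-2}$. Take equal weights and $y_i\in\{0,1\}\subset\R$. An approximate median decides which value is in the majority whenever the margin is a large multiple of $\eps$. This is the gap majority problem, whose randomized query complexity is well known to be of order $\min(n,\eps^{-2})$.
\item The constant produced by our proof is very large. The theorem identifies the order of the complexity and makes no claim about practical running times.
\end{enumerate}
\end{remark}

\section{A Matching Lower Bound}\label{sec:lower}
We prove the lower bound for a more generous model than that of Definition \ref{def:model}. Fix $N\geq2$ and points $y_0,\dots,y_N$. Let $H_0:=\{y_0,\dots,y_N\}$, and let $H_{k+1}$ be the union of the closed convex hulls of all subsets of $H_k$ with at most $N$ elements.

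For $N=2$, the set $H_k$ contains every possible output of an algorithm with $k$ geodesic queries, even of one with $k$ rounds of arbitrarily many queries. For general $N$, a round may also compute exact weighted transformed Fr\'echet means of batches of $N$ known points, by Lemma \ref{lem:refmean}.

\subsection{The Space}
Let $e_0,\dots,e_N\in\R^N$ be unit vectors with $\ip{e_i}{e_j}=-1/N$ for $i\neq j$. They satisfy $\sum_ie_i=0$ and $\frac1{N+1}\sum_i\ip x{e_i}^2=|x|^2/N$. Let $0<\theta^2\leq\frac1{2N(N+1)}$ with $\theta>0$. In $\R^N\times\R$, define
\[
u_i:=(-N\theta e_i,\,1),\qquad\nu_i:=(e_i,\,-\theta).
\]
Then $\ip{u_i}{\nu_i}<0$ and, for $i\neq j$,
\begin{equation}\label{eq:products}
\ip{u_i}{\nu_j}=0,\qquad\ip{u_i}{u_j}=1-N\theta^2,\qquad\ip{u_i}{u_i}=1+N^2\theta^2 .
\end{equation}
Let $K$ be the thin convex cone generated by $u_0,\dots,u_N$. Its facet $K_i$ is generated by the $u_j$ with $j\neq i$, and has outer normal $\nu_i$. On each facet we erect the prism
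\[
P_i:=K_i+[0,\infty)\,\nu_i .
\]
For $q=w+t\nu_i\in P_i$ with $w\in K_i$, the point $\pi(q):=w$ is the nearest point of $K$. Hence different prisms meet only inside $K$. On $K$, let $\pi$ be the identity.

Let $\Q_\theta:=K\cup P_0\cup\dots\cup P_N$, with the length metric $d$ obtained by gluing each $P_i$ to $K$ along $K_i$. It is a Hadamard space by Lemma \ref{lem:refgeo} (iii). We have $\ol qp\geq|q-p|$, with equality if both points lie in one of the pieces $K,P_0,\dots,P_N$. Every piece contains the apex $0$.

Define the \emph{height} $\ell(q)$ as the last coordinate of $\pi(q)$. The data points are
\[
y_i:=\big((1+\theta^2)e_i,\,0\big)=\nu_i+\frac\theta N\sum_{j\neq i}u_j\ \in P_i ,
\]
so $\ell(y_i)=\theta$. Let $Y$ be uniformly distributed on them. We show that the minimizer is the apex, which has height $0$, and that height is lost only slowly.

\begin{lemma}\label{lem:apex}
Let $\rho:=1+\theta^2$. For every $\tau\in\Sp$ and $q\in\Q_\theta$,
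\[
F(q)\geq\left(1+\frac{|q|^2}{4\rho(\rho+|q|)}\right)F(0).
\]
In particular, $m=0$ is the only $\tau$-Fr\'echet mean.
\end{lemma}
\begin{proof}
We have $F(0)=\tau(\rho)$. Set $a_i:=\ip q{(e_i,0)}$. The $a_i$ have average $0$, and the $a_i^2$ have average at most $|q|^2/2$. From $|q-y_i|^2=(\rho-a_i)^2+|q|^2-a_i^2$, we obtain
\[
\ol q{y_i}\geq|q-y_i|\geq\rho-a_i+\frac{|q|^2-a_i^2}{2(\rho+|q|)} .
\]
Averaging gives $\E[\ol Yq]-\rho\geq|q|^2/(4(\rho+|q|))$. Finally, $F(q)-F(0)\geq\tau'(\rho)(\E[\ol Yq]-\rho)$ by convexity, and $\tau'(\rho)\geq\tau(\rho)/\rho$.
\end{proof}

\begin{lemma}\label{lem:slow}
If $N$ points of $\Q_\theta$ have height at least $\sigma\geq0$, then every point of their closed convex hull has height at least $\big(1-N(N+1)\theta^2\big)\sigma$.
\end{lemma}
\begin{proof}
There are $N+1$ prisms. So there is an index $i$ such that all $N$ points lie in
\[
\Q^i:=K\cup\bigcup_{j\neq i}P_j .
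\]
Let $q\in\Q^i$ and write $\pi(q)=\sum_ja_ju_j$ with $a_j\geq0$. Then $\ell(q)=\sum_ja_j$. By \eqref{eq:products}, $\ip q{u_i}=\ip{\pi(q)}{u_i}$ and
\begin{equation}\label{eq:height}
(1-N\theta^2)\,\ell(q)\leq\ip q{u_i}\leq(1+N^2\theta^2)\,\ell(q).
\end{equation}
Hence the $N$ points lie in the closed set
\[
A:=\{q\in\Q^i\mid\ip q{u_i}\geq b\},\qquad b:=(1-N\theta^2)\sigma .
\]

We show that $A$ is convex. Let $R_1\colon\Q_\theta\to\Q^i$ be $\pi$ on $P_i$ and the identity elsewhere. On $\Q^i$, let
\[
R_2(q):=q+\max\big(0,\,b-\ip q{u_i}\big)\frac{u_i}{|u_i|^2}
\]
be the Euclidean projection onto a half-space. Since $u_i\in K_j$ for all $j\neq i$, the map $R_2$ sends each piece of $\Q^i$ into itself. Both maps are Euclidean $1$-Lipschitz on each piece, so they do not increase the length of paths. Their composition maps $\Q_\theta$ into $A$ and fixes $A$. It therefore maps the geodesic between two points of $A$ to a path in $A$ that has the same endpoints and is no longer. By uniqueness of geodesics, the geodesic lies in $A$.

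Thus the closed convex hull is contained in $A$. By \eqref{eq:height}, every $q\in A$ has
\[
\ell(q)\geq\frac{1-N\theta^2}{1+N^2\theta^2}\,\sigma\geq\big(1-N(N+1)\theta^2\big)\sigma .\qedhere
\]
\end{proof}

\subsection{The Lower Bound}
\begin{theorem}\label{thm:lower}
Let $N\geq2$ and $k\geq1$. There are a polyhedral Hadamard space of dimension $N+1$, a random variable $Y$ that is uniform on $N+1$ of its points, and a point $m$ with the following property. For every $\tau\in\Sp$, $m$ is the only $\tau$-Fr\'echet mean, and every $q\in H_k$ satisfies
\[
F(q)\geq\Big(1+\frac1{48N(N+1)k}\Big)F(m),
\qquad
\ol qm^2\geq\frac{\E[\ol Ym^2]}{10N(N+1)k}.
\]
\end{theorem}
\begin{proof}
Take $\Q_\theta$ with $\theta^2=1/(2N(N+1)k)$. By Lemma \ref{lem:slow}, every $q\in H_k$ satisfies
\begin{equation}\label{eq:far}
\ol qm=|q|\geq\ell(q)\geq\Big(1-\frac1{2k}\Big)^k\theta\geq\frac\theta2 .
\end{equation}
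Since $\theta^2\leq\frac1{12}$, the number $\rho=1+\theta^2$ satisfies $4\rho(\rho+\theta/2)\leq6$ and $4\rho^2\leq5$. The bound in Lemma \ref{lem:apex} increases with $|q|$, so $F(q)\geq(1+\theta^2/24)F(m)$. Moreover, $\ol qm^2\geq\theta^2/4\geq\theta^2\rho^2/5$, and $\E[\ol Ym^2]=\rho^2$.
\end{proof}

Theorem \ref{thm:lower} with $N=2$ and Theorem \ref{thm:upper} prove \eqref{eq:main}. For the Fr\'echet mean, the lower bound on the squared error is $\E[\ol Ym^2]/(60k)$. The worst-case error of Sturm's inductive mean is therefore optimal up to the factor $60$.

The space in Theorem \ref{thm:lower} depends on $k$. At the price of a logarithm, one instance works for all $k$.

\begin{corollary}
There are three points in a compact Hadamard space whose Fr\'echet mean $m$, with equal weights, satisfies
\[
\ol qm^2\geq\frac1{96\,k\log_2^2(2k)}\qquad\text{for all }k\geq2\text{ and }q\in H_k .
\]
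\end{corollary}
\begin{proof}
For $j\geq1$, take the ball $\mathrm B(0,2)$ in the space of Theorem \ref{thm:lower} for $N=2$ and $2^j$ rounds. Scale it by $1/j$. The $\ell^2$-product of these balls is a compact Hadamard space. Geodesics and Fr\'echet means in it are computed in each factor separately. Take the three points whose coordinates are the data points of the factors. For $j=\lceil\log_2k\rceil$, \eqref{eq:far} in factor $j$ gives $\ol qm^2\geq1/(48\cdot2^jj^2)$.
\end{proof}

\begin{remark}[on Theorem \ref{thm:lower}]\mbox{ }
\begin{enumerate}
\item An oracle that extends geodesics does not help. Glue a copy of $\R$, at its origin, to every point of $\Q_\theta$. This gives a Hadamard space in which every geodesic can be extended within the line that contains its endpoint. Let the oracle answer in this way, and let $b(q)\in\Q_\theta$ be the origin of the line containing $q$. An extension creates no new value of $b$. Preimages of closed convex sets under $b$ are closed and convex. So every point $q$ found in $k$ rounds has $b(q)\in H_k$. Both bounds persist, because $\ol qy\geq d(b(q),y)$ for all $y\in\Q_\theta$.
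\item The theorem concerns algorithms that see the space only through these queries. It does not exclude faster methods that use an explicit description of a particular space.
\end{enumerate}
\end{remark}

\section{Rates of Convergence from Variance Inequalities}\label{sec:estimation}
In this section, $\Q$ is separable and $\E[\tau'(\ol Ym)^2]<\infty$. For the median and the Huber loss, the moment condition is void. After multiplying $\tau$ by a constant, we may assume $\tau'(1)=1$. Let $Y_1,\dots,Y_n$, $n\geq2$, be independent copies of $Y$.

\begin{notation}
Set $g_i(q):=\tau(\ol{Y_i}q)-\tau(\ol{Y_i}m)$, $v_n:=\frac1n\sum_ig_i$, and $v(q):=\E[g_1(q)]\geq0$. Let $m_n$ be a measurable minimizer of $v_n$. The best variance inequality for $Y$ is
\[
V(r):=\inf\{v(q)\mid\ol qm\geq r\}.
\]
Let $\Lambda_i:=\tau'(\ol{Y_i}m+2)$ and $\Sigma:=\E[\Lambda_1^2]+1$. Choose $L\geq1$ with $\P(\ol Ym+1>L)<1/(256\Sigma)$.
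\end{notation}

The first lemma controls the minimum of $v_n$ on a ball. It does not use a uniform law of large numbers.

\begin{lemma}\label{lem:ball}
Let $r\in(0,1]$ and $i\in\{1,\dots,n\}$. Let $B\subseteq\mathrm B(m,2r)$ be a closed ball of fixed radius at most $r$, whose center is a measurable function of $Y_i$. Then there is a random variable $Z\geq0$ with
\[
\inf_Bv_n\geq\frac12\inf_Bv-Z,\qquad\E[Z]\leq5r\sqrt{\Sigma/n}.
\]
\end{lemma}
\begin{proof}
By symmetry, let $i=1$. Set $\eta:=r/\sqrt{n\Sigma}$. Let $x_1$ be the center of $B$, and $x_{j+1}:=\Pi_B(T_\eta(x_j,Y_j))$. On $B$, we have $\tau'(\ol{Y_j}x)\leq\Lambda_j$ and $|g_j(x)|\leq2r\Lambda_j$. Summing Lemma \ref{lem:step} over $j$ gives, simultaneously for all $u\in B$,
\[
n\,v_n(u)\geq\sum_{j=1}^ng_j(x_j)-\frac{r^2}{2\eta}-\frac\eta2\sum_{j=1}^n\Lambda_j^2 .
\]
For $j\geq2$, the point $x_j$ is a function of $Y_1,\dots,Y_{j-1}$. So the variables $\xi_j:=g_j(x_j)-v(x_j)$ are martingale differences with $\E[\xi_j^2]\leq4r^2\Sigma$. Define
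\[
nZ:=|g_1(x_1)|+\Big|\sum_{j=2}^n\xi_j\Big|+\frac{r^2}{2\eta}+\frac\eta2\sum_{j=1}^n\Lambda_j^2 .
\]
Then $n\,v_n(u)\geq(n-1)\inf_Bv-nZ$, and $\E[nZ]\leq2r\sqrt\Sigma+3r\sqrt{n\Sigma}$.
\end{proof}

\begin{theorem}\label{thm:estimation}
There are a constant $C$ and a sequence $\eps_n\to0$, which depend only on $\tau$ and the distribution of $\ol Ym$, such that for all $r\in(0,1]$,
\begin{equation}\label{eq:estimation}
\P(\ol{m_n}m\geq r)\leq\frac C{\sqrt n}\left(\frac1r+\frac r{V(r/4)}\right)+\eps_n .
\end{equation}
In particular, let $\beta\geq2$ and $c>0$, and assume $v(q)\geq c\,\ol qm^{\,\beta}$ near $m$. Then $\ol{m_n}m=O_\P(n^{-1/(2\beta-2)})$.
\end{theorem}
\begin{proof}
Let $\mathcal E_n$ be the event that
\[
\frac1n\sum_i\Lambda_i^2\leq\Sigma\qquad\text{and}\qquad\frac1n\sum_i\ind\{\ol{Y_i}m+1>L\}\leq\frac1{256\,\Sigma}.
\]
By the law of large numbers, $\eps_n:=1-\P(\mathcal E_n)\to0$.

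Let $p_i$ be the point of $[m,Y_i]$ at distance $\min(3r/4,\ol{Y_i}m)$ from $m$. Apply Lemma \ref{lem:ball} to $B_0:=\mathrm B(m,r)$ and to $B_i:=\mathrm B(p_i,r/2)$, $i=1,\dots,n$. This gives random variables $Z_0,\dots,Z_n$.

Assume that $\mathcal E_n$ occurs, that $\ol{m_n}m\geq r$, and that $Z_0\leq r^2/(512L)$. Let $p$ be the point of $[m,m_n]$ at distance $r$ from $m$. The convex function $v_n$ is nonincreasing from $m$ to $m_n$. Hence $p$ minimizes $v_n$ on $[p,m]$, and
\begin{equation}\label{eq:empgap}
0\leq v_n(m)-v_n(p)=-v_n(p)\leq Z_0 .
\end{equation}
Apply Corollary \ref{cor:prob} to the empirical distribution, with $q=m$. Its assumptions hold on $\mathcal E_n$ because $\ol{Y_i}p\leq\ol{Y_i}m+1$. We find at least $n/(64\Sigma)$ indices $i$ with
\[
d(p,[m,Y_i])\leq\sqrt{32LZ_0}\leq\frac r4 .
\]
For such an $i$, the projection of $p$ onto $[m,Y_i]$ has distance between $3r/4$ and $r$ from $m$. So $\ol{p_i}m=3r/4$ and $p\in B_i$, and all points of $B_i$ have distance at least $r/4$ from $m$. Therefore
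\[
0\geq v_n(p)\geq\tfrac12V(r/4)-Z_i .
\]
Summing over these indices gives $\frac1n\sum_{i=1}^nZ_i\geq V(r/4)/(128\Sigma)$. Two applications of Markov's inequality now yield
\[
\P(\ol{m_n}m\geq r)\leq\eps_n+5r\sqrt{\frac\Sigma n}\left(\frac{512L}{r^2}+\frac{128\Sigma}{V(r/4)}\right),
\]
which is \eqref{eq:estimation}.

For the last claim, convexity of $v$ gives $V(r)\geq cr^\beta$ for small $r$. Insert $r=Kn^{-1/(2\beta-2)}$, and let first $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{remark}[on Theorem \ref{thm:estimation}]
The exponent cannot be improved, as it is attained by sample medians on the real line \cite{Kni98}. The theorem does not depend on the reason for the growth of $v$. For example, it applies to medians of distributions concentrated on a geodesic, for which variance inequalities are given in \cite[section 6.4]{Sch23} and which are excluded by the bow tie condition of \cite{Sch25}.
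\end{remark}

The same argument gives the fast rates of \cite{Sch25} in infinite dimensions.

\begin{corollary}\label{cor:fast}
Let $1<\alpha<\beta<2$ and $\tau(x)=x^\alpha/\alpha$. Assume $\P(\ol Ym\leq x)\geq bx^{\beta-\alpha}$ for some $b>0$ and all small $x$. Then $\ol{m_n}m=O_\P(n^{-1/(2\beta-2)})$.
\end{corollary}
\begin{proof}
Let $r=Kn^{-1/(2\beta-2)}$ and let $I:=\#\{i\mid\ol{Y_i}m\leq r\}$. Since $nr^{\beta-\alpha}\to\infty$, we have $I\geq\frac b2nr^{\beta-\alpha}$ with probability tending to one. If $\ol{m_n}m\geq r$, define $p$ as above, so that \eqref{eq:empgap} holds. Apply Lemma \ref{lem:curv} to the empirical distribution. Its integrand is nonnegative and nonincreasing in $\rho$, and $I$ observations have $\ol{Y_i}p\leq2r$. Hence $Z_0\geq c_\alpha r^\alpha I/n$ with a constant $c_\alpha>0$. By Markov's inequality, $\limsup_n\P(\ol{m_n}m\geq r)=O(K^{1-\beta})$.
\end{proof}

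\appendix
\section{Reference Results}\label{sec:ref}
\begin{lemma}[{\cite[Propositions II.2.2 and II.2.4, Theorem II.11.1]{BH99}}]\label{lem:refgeo}
Let $\Q$ be Hadamard.
\begin{enumerate}
\item Geodesics are unique, and $d([q,p]_t,[q',p']_t)\leq(1-t)\,\ol q{q'}+t\,\ol p{p'}$.
\item The nearest point projection onto a nonempty closed convex set exists and is $1$-Lipschitz.
\item Gluing two Hadamard spaces along isometric closed convex subsets gives a Hadamard space, which contains both as convex subsets.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Proposition 5.2]{Sch23}}]\label{lem:refmean}
Let $\tau\in\Sp$ and $\E[\tau'(\ol Yo)]<\infty$. Then the variance functional is convex and has a minimizer. Every closed convex set that contains $Y$ almost surely contains all minimizers.
\end{lemma}

\begin{thebibliography}{CLMPS16}
\bibitem[ALP20]{ALP20} A. Ahidar-Coutrix, T. Le Gouic, and Q. Paris. Convergence rates for empirical barycenters in metric spaces: curvature, convexity and extendable geodesics. \emph{Probab. Theory Related Fields} 177 (2020).
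\bibitem[Ba\v c14]{Bac14} M. Ba\v c\'ak. Computing medians and means in Hadamard spaces. \emph{SIAM J. Optim.} 24 (2014).
\bibitem[BBS26]{BBS26} Y. Boukhateb, V.-E. Brunel, and A. J. Stromme. Geometry and barycenters in large $\mathrm{CAT}(\kappa)$ spaces. arXiv:2610.17909.
\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem[CB23]{CB23} C. Criscitiello and N. Boumal. Curvature and complexity: better lower bounds for geodesically convex optimization. \emph{COLT}, 2023.
\bibitem[CCG04]{CCG04} N. Cesa-Bianchi, A. Conconi, and C. Gentile. On the generalization ability of on-line learning algorithms. \emph{IEEE Trans. Inform. Theory} 50 (2004).
\bibitem[CLMPS16]{CLMPS16} M. B. Cohen, Y. T. Lee, G. Miller, J. Pachocki, and A. Sidford. Geometric median in nearly linear time. \emph{STOC}, 2016.
\bibitem[Cri26]{Cri26} C. Criscitiello. Tight lower bounds for Lipschitz geodesically convex optimization on hyperbolic space. arXiv:2610.26815.
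\bibitem[GL26]{GL26} A. Goodwin and A. S. Lewis. Minimal enclosing balls via geodesics. arXiv:2603.15488.
\bibitem[GLLN24]{GLLN24} A. Goodwin, A. S. Lewis, G. L\'opez-Acedo, and A. Nicolae. Stochastic and incremental subgradient methods for convex optimization on Hadamard spaces. arXiv:2412.06730.
\bibitem[Goo26]{Goo26} A. Goodwin. A finite set with noncompact closed convex hull in a Hadamard space. arXiv:2609.06455.
\bibitem[HM21]{HM21} L. Hamilton and A. Moitra. A no-go theorem for robust acceleration in the hyperbolic plane. \emph{NeurIPS}, 2021.
\bibitem[Kni98]{Kni98} K. Knight. Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Ann. Statist.} 26 (1998).
\bibitem[LMO20]{LMO20} A. Lubiw, D. Maftuleac, and M. Owen. Shortest paths and convex hulls in 2D complexes with non-positive curvature. \emph{Comput. Geom.} 89 (2020).
\bibitem[LP14]{LP14} Y. Lim and M. P\'alfia. Weighted deterministic walks for the least squares mean on Hadamard spaces. \emph{Bull. Lond. Math. Soc.} 46 (2014).
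\bibitem[LSB12]{LSB12} S. Lacoste-Julien, M. Schmidt, and F. Bach. A simpler approach to obtaining an $O(1/t)$ convergence rate for the projected stochastic subgradient method. arXiv:1212.2002.
\bibitem[Lyt26]{Lyt26} A. Lytchak. Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189.
\bibitem[OP11]{OP11} M. Owen and J. S. Provan. A fast algorithm for computing geodesic distances in tree space. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 8 (2011).
\bibitem[OP15]{OP15} S. Ohta and M. P\'alfia. Discrete-time gradient flows and law of large numbers in Alexandrov spaces. \emph{Calc. Var. Partial Differential Equations} 54 (2015).
\bibitem[PP26]{PP26} N. Pischke and T. Powell. Convergence guarantees for stochastic algorithms solving non-unique problems in metric spaces. arXiv:2605.06129.
\bibitem[Sch19]{Sch19} C. Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. \emph{Electron. J. Stat.} 13 (2019).
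\bibitem[Sch23]{Sch23} C. Sch\"otz. Variance inequalities for transformed Fr\'echet means in Hadamard spaces. arXiv:2310.13668.
\bibitem[Sch25]{Sch25} C. Sch\"otz. Transformed Fr\'echet means for robust estimation in Hadamard spaces. arXiv:2511.06933.
\bibitem[Stu03]{Stu03} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338 (2003).
\bibitem[Zin03]{Zin03} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}
\end{document}
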